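# A Mogami nucleus and a non-Mogami 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Benedetti's *Mogami manifolds, nuclei, and 3D simplicial gravity* states that the tetrahedron is the only Mogami nucleus, and that Mogami 3-balls without interior vertices are locally constructible and collapsible. All three assertions are false, so the theorem cannot be proved at full strength. We show, by a certificate that can be checked by hand, that the 37-tetrahedron nucleus of Collet, Eckmann and Younan is Mogami. We then prove a corrected theorem. Its short proof recovers the paper's principal conclusion, that many 3-balls are not Mogami. The same argument shows that some 3-spheres are not Mogami.

## 1. Introduction

Balls and spheres are finite simplicial complexes of dimension 3. A *tree of tetrahedra* is a ball whose dual graph is a tree.

Following [B], a complex is *Mogami* if it can be obtained from a tree of tetrahedra by repeatedly gluing two boundary triangles that share a vertex. This property is called *2-LC* in [BP, DP]. A complex is *locally constructible* (LC) if this can be done with the two triangles always sharing an edge.

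A *nucleus* is a ball without interior vertices in which every interior triangle has at least two interior edges. A *spanning edge* of a ball $B$ is an interior edge $e$ with both ends on $\partial B$. A boundary path closes it up to a knot, whose group is $\pi_1(B\setminus e)$.

### Previous results

Durhuus and Jónsson [DJ] and Mogami [M] proved exponential upper bounds for the sizes of their classes. Benedetti and Ziegler [BZ] showed that some balls and spheres are not LC. Benedetti [B, Main Theorem 1] then stated the following.

> **Claim.** The only Mogami nucleus is the tetrahedron. For balls without interior vertices,
> $$\{\text{shellable}\}\subsetneq\{\text{LC}\}=\{\text{Mogami}\}\subsetneq\{\text{collapsible}\}\subsetneq\{\text{all}\}.$$

He deduced that the nucleus in [CEY, Table 1] is not Mogami. He also deduced that a Mogami ball without interior vertices has no knotted spanning edge.

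I know of no other proof of the Claim and of no correction to it. It is used in [BP] and, in November 2026, in [DP]. Benedetti and Pavelka [BP] note that they know no explicit manifold that is 2-LC but not LC. Durhuus and Pavelka [DP] note that no 3-sphere is known that is not 2-LC.

### New results

**Theorem A (the Claim is false).** The nucleus $N$ of [CEY, Table 1], with 12 vertices and 37 tetrahedra, is Mogami. It is collapsible, it is not LC, and it has a spanning edge whose knot group is the trefoil group.

Call a boundary vertex $v$ of a ball *thin* if the interior vertices of the disc $\operatorname{lk}v$ induce a forest in the graph of $\operatorname{lk}v$. Under this hypothesis the two key statements of [B] become true.

**Theorem B.** Let $B$ be a Mogami ball.

1. If all vertices of $B$ are thin, then $B$ is LC, from the same tree of tetrahedra.
2. If both ends of a spanning edge $e$ are thin, then $\pi_1(B\setminus e)$ is cyclic.

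**Theorem C (the corrected Claim).** The only LC nucleus is the tetrahedron. For balls without interior vertices,
$$\{\text{shellable}\}\subsetneq\{\text{LC}\}\subsetneq\{\text{Mogami}\}\cap\{\text{collapsible}\}.$$
Among these balls, some are collapsible but not Mogami, some are Mogami but not collapsible, and some are neither. If $\beta_n$ counts the balls without interior vertices with $n$ tetrahedra, and $\mu_n$ counts the non-Mogami ones, then
$$\mu_{n+65}\ \ge\ \frac{\beta_n}{4(n+65)}.$$

**Theorem D.** For 3-spheres, $\{\text{LC}\}\subsetneq\{\text{Mogami}\}\subsetneq\{\text{all}\}$.

No result of [B] is assumed. Besides standard PL topology, we use three published facts. None of them is needed for Theorems A and B.

- **(F1)** Shellable balls are LC, and LC balls are collapsible [BZ]. Rudin's ball has no interior vertices and is not shellable [R], but it is LC [BZ, Theorem 3.27].
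- **(F2)** A sphere is LC if deleting some tetrahedron leaves a collapsible ball [BZ, Corollary 2.11].
- **(F3)** Every tame knot is the knot of a unit spanning edge in some 3-ball that is a union of unit lattice cubes in $\mathbb R^3$. This is Furch's knotted hole construction [F]; see [BZ, Example 2.14].

## 2. The counterexample

The following observations appear in [B]. We include their proofs.

**Lemma 1.**

1. The cone over a connected triangulated surface is Mogami.
2. Let $P$ and $Q$ be Mogami. If $P\cap Q$ is a nonempty connected union of triangles lying in both boundaries, then $P\cup Q$ is Mogami.

*Proof.* (1) The surface is obtained from a tree of triangles by gluing pairs of boundary edges. Cone this construction. Each glued pair of triangles then shares the apex.

(2) Join the two trees along one triangle of $P\cap Q$ and carry out both constructions. Then glue the other triangles of $P\cap Q$, in an order in which each shares a vertex with an earlier one. ∎

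We now prove Theorem A. We keep the vertex labels of [CEY], writing $a,b,c$ for $10,11,12$.

### $N$ is Mogami

We list all 37 tetrahedra, in three stages.

**Stage 1: two cones (13 tetrahedra).** Put
$$\Sigma=\{235,238,28a,48a\},\qquad A=\Sigma\cup\{34a,35a\},\qquad A'=\Sigma\cup\{458,158,135\}.$$
Then $A$ and $A'$ are annuli whose intersection is the disc $\Sigma$. By Lemma 1, the complex $(9*A)\cup(b*A')$ is Mogami.

**Stage 2: sixteen shelling steps.** Add the following tetrahedra in order. In each row, the "new face" lies in no earlier tetrahedron, while each listed triangle does. So the tetrahedron meets the earlier ones in exactly the listed triangles, and Lemma 1(2) applies.

| step | tetrahedron | new face | attached along |
|---|---|---|---|
| 1 | 135a | 1a | 135, 35a |
| 2 | 134a | 14 | 13a, 34a |
| 3 | 157a | 7 | 15a |
| 4 | 1578 | 78 | 157, 158 |
| 5 | 4578 | 47 | 458, 578 |
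| 6 | 167a | 6 | 17a |
| 7 | 146a | 46 | 14a, 16a |
| 8 | 1678 | 68 | 167, 178 |
| 9 | 46ab | 6b | 46a, 4ab |
| 10 | 456b | 56 | 45b, 46b |
| 11 | 256b | 26 | 25b, 56b |
| 12 | 67ab | 7b | 67a, 6ab |
| 13 | 27ab | 27 | 2ab, 7ab |
| 14 | 4789 | 79 | 478, 489 |
| 15 | 6789 | 69 | 678, 789 |
| 16 | 679b | 9b | 679, 67b |

**Stage 3: one cone (8 tetrahedra).** The complex built so far contains the disc
$$R=\{26b,27b,69b,79b,689,389,349,479\}$$
in its boundary, and it does not contain the vertex $c$. Add $c*R$. By Lemma 1 the result is Mogami.

These $13+16+8$ tetrahedra are exactly those of [CEY, Table 1]. This already refutes the Claim. For completeness, we verify the other properties of $N$ directly.

### $N$ is a collapsible nucleus

A cone over a disc collapses onto that disc, which undoes Stage 3. Each step of Stage 2 is undone by collapsing from its new face. Finally, $9*A$ collapses onto $9*\Sigma$ and then onto $\Sigma$, leaving the cone $b*A'$. So $N$ is collapsible.

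The vertex links are as follows.

| $v$ | triangles of $\operatorname{lk}v$ | boundary cycle |
|---|---|---|
| 1 | 34a 35a 35b 46a 578 57a 58b 678 67a | 3 4 6 8 b |
| 2 | 359 35b 389 38b 56b 6bc 7ab 7bc 89a 8ab | 5 6 c 7 a 9 |
| 3 | 14a 15a 15b 259 25b 289 28b 49a 49c 59a 89c | 1 4 c 8 b |
| 4 | 13a 16a 39a 39c 56b 578 58b 6ab 789 79c 89a 8ab | 1 3 c 7 5 6 |
| 5 | 13a 13b 178 17a 18b 239 23b 26b 39a 46b 478 48b | 2 6 4 7 a 9 |
| 6 | 14a 178 17a 25b 2bc 45b 4ab 789 79b 7ab 89c 9bc | 1 4 5 2 c 8 |
| 7 | 158 15a 168 16a 2ab 2bc 458 489 49c 689 69b 6ab 9bc | 2 a 5 4 c |
| 8 | 157 15b 167 239 23b 29a 2ab 39c 457 45b 479 49a 4ab 679 69c | 1 6 c 3 b |
| 9 | 235 238 28a 34a 34c 35a 38c 478 47c 48a 678 67b 68c 6bc 7bc | 2 5 a |
| a | 134 135 146 157 167 27b 289 28b 349 359 46b 489 48b 67b | 2 7 5 9 |
| b | 135 158 235 238 256 26c 27a 27c 28a 456 458 46a 48a 679 67a 69c 79c | 1 3 8 |
| c | 26b 27b 349 389 479 689 69b 79b | 2 6 8 3 4 7 |

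Every link is a disc. Thus $N$ is a collapsible manifold, hence a ball, and it has no interior vertices. No boundary cycle has a chord in its link. This says exactly that no interior triangle has two boundary edges. So $N$ is a nucleus. By Proposition 3 below, it is not LC.

### The edge $9b$ is knotted

The table shows that $e=9b$ is a spanning edge. The space $N\setminus e$ deformation retracts onto the subcomplex $Y$ induced on the other ten vertices. We follow $Y$ through the three stages.

- Stage 1 gives $A\cup A'$, which collapses onto $\Sigma\cup\{15,58,5a\}$.
- Each step of Stage 2 adds nothing to $Y$ if its new face contains $9$ or $b$. Otherwise it is the inverse of a collapse.
- Stage 3 adds a cone over the hexagon $2\,6\,8\,3\,4\,7$.

Write $[ij]$ for the element of the edge-path group given by the edge from $i$ to $j$. Declare the edges of $\Sigma$ and the edges $15,16,17$ trivial. Before Stage 3, the group is free on $p=[58]$ and $q=[a5]$. The triangles give the following values.

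- From $35a$ and $34a$: $[43]=q$.
- From $158$ and $168$: $[68]=p$.
- From $458$, $157$ and $457$: $[54]=[74]=p$.
- From $15a$, $14a$ and $146$: $[a1]=[46]=q$.
- From $17a$ and $27a$: $[27]=q$.
- From $456$ and $256$: $[26]=pq$.

The hexagon therefore reads $pq\cdot p\cdot1\cdot q^{-1}\cdot p^{-1}\cdot q^{-1}$. Hence
$$\pi_1(N\setminus e)=\langle p,q\mid pqp=qpq\rangle,$$
the trefoil group. This proves Theorem A. ∎

**Where the proof in [B] fails.** A gluing that is not LC pinches the boundary at a vertex. The proof in [B] asserts that the later gluings which remove the pinch can be moved in front of the gluing that created it. But those gluings may be legal only because of gluings performed in between. In $N$, the pinches at $9$ and $b$ are made in Stage 1 and removed in Stage 3, and no reordering avoids pinching.

## 3. Schedules and the fundamental group

Let $M$ be a ball or a sphere. Its dual graph $G$ has the tetrahedra as nodes and the interior triangles as arcs. For a vertex or edge $\rho$, let $G_\rho$ be the subgraph formed by the tetrahedra and interior triangles that contain $\rho$.

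A *schedule* consists of:

- a spanning tree $T$ of $G$;
- an ordering $f_1,\dots,f_k$ of the interior triangles outside $T$;
- for each $i$, a vertex or edge $\rho_i\subset f_i$, called the *pivot*, such that $f_i$ lies on a cycle of $G_{\rho_i}$ whose other arcs belong to $T\cup\{f_1,\dots,f_{i-1}\}$.

**Lemma 2.** $M$ is Mogami if and only if it has a schedule. It is LC if and only if it has a schedule whose pivots are all edges.

*Proof.* Start with the disjoint tetrahedra of $M$ and glue along some of the interior triangles. The copies of $\rho$ in two tetrahedra are identified exactly when a path of glued triangles joins these tetrahedra in $G_\rho$. So the two copies of an unglued triangle $f$ share their face $\rho$ exactly when $f$ closes a cycle of glued triangles in $G_\rho$. Each $G_\rho$ is connected, so gluing all interior triangles gives $M$. ∎

For an edge $e$, the graph $G_e$ is a cycle if $e$ is interior and a path otherwise. Hence:

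> (∗) An edge $e$ can serve as the pivot of $f_i$ exactly when $e$ is interior and $f_i$ is the last triangle around $e$ to be glued. In particular, each edge is a pivot at most once.

The next statement also follows from [BZ, Lemma 3.18].

**Proposition 3.** The only LC nucleus is the tetrahedron.

*Proof.* Take an LC nucleus $B$ with $n$ tetrahedra, $F$ interior triangles and $E$ interior edges, and a schedule with edge pivots. We have $-E+F-n=\chi(B)-\chi(\partial B)=-1$, so $E=F-(n-1)=k$. By (∗), every interior edge is a pivot.

Suppose $k>0$. By (∗), the triangle $f_k$ contains no $\rho_i$ with $i<k$. So it has only one interior edge, which is impossible in a nucleus. Hence there are no interior edges, and therefore no interior triangles. ∎

The next lemma is our only obstruction. It adapts to vertex pivots an argument used for collapses by Goodrick [G], Lickorish [L], and Benedetti and Ziegler [BZ]. The *rank* of a group is its least number of generators.

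**Lemma 4.** For every schedule of $M$ and every subcomplex $L$ of dimension at most 1,
$$\operatorname{rank}\pi_1(M\setminus L)\ \le\ \#\{i:\rho_i\in L\}.$$

*Proof.* Draw $G$ in $M$ through the barycentres. The complement of the 1-skeleton deformation retracts onto $G$, and every loop in $M\setminus L$ can be pushed off the 1-skeleton. So $\pi_1(M\setminus L)$ is generated by $g_1,\dots,g_k$, where $g_i$ crosses $f_i$ once and otherwise stays in $T$.

Suppose $\rho_i\notin L$. The open star of $\rho_i$ is contractible, misses $L$, and contains $G_{\rho_i}$. So the cycle closed by $f_i$ is null-homotopic in $M\setminus L$. This expresses $g_i$ as a word in $g_1,\dots,g_{i-1}$. Thus the $g_i$ with $\rho_i\in L$ generate. ∎

**Lemma 5.** If a ball has a schedule, then it has one with the same tree in which no thin vertex is a pivot.

*Proof.* Start from $T$. Whenever some triangle can be glued with an edge pivot, glue it. Otherwise, glue the first unglued triangle $f$ of the old schedule, with its old pivot. This is allowed, because all predecessors of $f$ have been glued. In this second case the pivot is a vertex $v$. We may assume that $v$ is a boundary vertex, and we show that it is not thin.

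Just before $f$ is glued, let $H$ be the graph of those edges $st$ of $\operatorname{lk}v$ for which $vst$ is an unglued interior triangle. No edge pivot is available, so by (∗) no interior vertex of $\operatorname{lk}v$ has degree 1 in $H$.

The cycle that $f$ closes in $G_v$ is a simple closed curve in the interior of the disc $\operatorname{lk}v$. It encloses only interior vertices. It crosses $H$ exactly once, at the edge of $f$ opposite to $v$.

Follow that edge inwards, and keep walking in $H$ without backtracking until a vertex repeats. The walk cannot get stuck, and it cannot leave the curve before a repetition. So $H$ has a cycle on interior vertices, and $v$ is not thin. ∎

**Proof of Theorem B.** Take the schedule given by Lemma 5. In case (1), all its pivots are edges. In case (2), apply Lemma 4 with $L=e$. Neither end of $e$ is a pivot, and $e$ itself is a pivot at most once. ∎

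## 4. A sphere that is not Mogami

We need a classical rank bound (compare [G]), proved here by counting Fox colourings.

**Lemma 6.** If each of $g$ knots has the trefoil group, then the group of their connected sum has rank at least $g+1$.

*Proof.* Count the homomorphisms to the symmetric group $S_3$ that send meridians to transpositions. These are the lifts of the unique surjection of the knot group onto $\mathbb Z/2$. So a knot group of rank $r$ has at most $3^r$ of them.

The trefoil group has 9, since $p$ and $q$ may go to any transpositions. By conjugation, there are 3 for each prescribed image of a meridian. The group of a connected sum is the product of the groups amalgamated over a meridian. It therefore has $3\cdot3^g$ such homomorphisms. ∎

**Proposition 7.** Some 3-sphere is not Mogami.

*Proof.* By (F3), choose a cubical ball $Q\subset\mathbb R^3$ with a unit spanning edge $e$ whose knot is a sum of 336 trefoils. In $\mathbb R^4$, put
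$$S=\partial(Q\times[0,1]),\qquad L=\partial(e\times[0,1]).$$
Triangulate the 3-sphere $S$ as a subcomplex of the standard Freudenthal triangulation of $\mathbb R^4$. In that triangulation, adjacent vertices differ by $\pm u$ for a nonzero $u\in\{0,1\}^4$. So each vertex of $S$ has degree $d\le30$ and lies in $3d-6\le84$ triangles.

The cycle $L$ has four vertices, so at most 336 triangles meet it. If $S$ were Mogami, Lemma 4 would give $\operatorname{rank}\pi_1(S\setminus L)\le336$.

However, $(x,t)\mapsto(x,0)$ retracts $S\setminus L$ onto $(Q\setminus e)\times\{0\}$. So $\pi_1(S\setminus L)$ surjects onto $\pi_1(Q\setminus e)$, which has rank at least 337 by Lemma 6. ∎

## 5. A collapsible ball that is not Mogami

We make both ends of the knotted edge of $N$ thin, using the vertex splitting of [CEY].

Let $v$ be a vertex of a ball $B$ without interior vertices. Let $\gamma$ be a simple path in the disc $\operatorname{lk}v$ that meets the boundary exactly in its two ends. It cuts the link into discs $D_1$ and $D_2$. To *split $v$ along $\gamma$*, take a new vertex $v'$ and replace
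$$v*D_1\quad\text{by}\quad v'*\bigl(D_1\cup(v*\gamma)\bigr).$$
Call the result $B'$. It has one additional tetrahedron for each edge of $\gamma$.

**Lemma 8.** There is a homeomorphism $B\to B'$ that fixes $v*\gamma$ and all old vertices. The ball $B'$ has no interior vertices. If $B$ is collapsible, so is $B'$.

*Proof.* The removed piece and the inserted piece are 3-balls. Both contain the disc $D_1\cup(v*\gamma)$ in their boundaries, and both meet the remaining tetrahedra only within this disc. The identity of the disc extends to a homeomorphism between the pieces, which proves the first assertion. The second follows because the link of $v'$ is a disc.

For the third, consider the simplicial map $B'\to B$ that sends $v'$ to $v$. Over a face $v\rho$ with $\rho\in\gamma$, possibly empty, lie three faces: $v\rho$, $v'\rho$ and $vv'\rho$. Over any other face lies exactly one face.

Suppose an elementary collapse removes the pair $\sigma\subset\tau$ from a subcomplex of $B$. We collapse away all faces over $\sigma$ and $\tau$ in the preimage of that subcomplex. Choose a face $\tilde\tau$ that maps bijectively onto $\tau$, and let $\tilde\sigma$ be its face over $\sigma$.

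If $v\in\tau$, let $w$ be the one of $v,v'$ that is not in $\tilde\tau$. First for $\tau$ and then for $\sigma$, if the face is $v\rho$ with $\rho\in\gamma$, remove the pair $w\rho\subset vv'\rho$. In all cases, finish by removing $\tilde\sigma\subset\tilde\tau$. Each pair is free when it is removed.

Thus $B'$ collapses onto the preimage of a vertex, which is a vertex or an edge. ∎

After one splitting, we can split $v$ along $\gamma$ again, this time moving $D_2$ to a new vertex $v''$. The link of $v$ becomes $(v'*\gamma)\cup(v''*\gamma)$. Its interior vertices induce a path, so $v$ is thin.

Apply this double splitting to $N$ twice:

- split $9$ along the path $2,8,6,b,7,4,a$;
- then split $b$ along the path $8,4,6,9',9,9'',c,2,3$.

Here $9'$ takes the side that contains the triangle $67b$. The first operation replaces the triangles $679$, $69c$, $79c$ of $\operatorname{lk}b$ by
$$679',\quad 699',\quad 799',\quad 699'',\quad 799'',\quad 69''c,\quad 79''c,$$
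so the second path exists. The second operation changes $\operatorname{lk}9$ only by replacing the vertex $b$ of the first path with three consecutive vertices. So $9$ stays thin.

Call the resulting ball $N'$. It has 16 vertices and $37+2\cdot6+2\cdot8=65$ tetrahedra.

**Proposition 9.** The ball $N'$ is collapsible, has no interior vertices, and is not Mogami. No ball obtained by gluing another ball to $N'$ along the boundary triangle $134$ is Mogami.

*Proof.* Lemma 8 gives the first two properties. It also shows that $9b$ is still a spanning edge with the trefoil group, which is not cyclic. Both its ends are thin, so Theorem B(2) applies. Gluing a ball along $134$ changes neither this group nor the links of $9$ and $b$. ∎

## 6. A Mogami ball that is not collapsible

**Proposition 10.** There is a Mogami ball $W$ without interior vertices such that no sphere containing $W$ as a subcomplex is LC, and no ball containing $W$ as a subcomplex is collapsible.

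*Proof.* The triangles $259,256,456,146,134,13b$ form a strip $P\subset\partial N$ from $9$ to $b$. It is a disc without interior vertices. Take three copies $(N_i,P_i,e_i)$ of $(N,P,9b)$, indexed modulo 3.

Draw the three strips in the plane as a ring, with the vertex $b$ of $P_i$ equal to the vertex $9$ of $P_{i+1}$ and with no other intersections. Extend them to a triangulated disc $D$. Stellarly subdivide each added edge whose ends lie in the same strip. Then each $P_i$ is an induced subcomplex of $D$.

With a new vertex $z$, put
$$W=(z*D)\cup N_1\cup N_2\cup N_3,$$
where $N_i$ is attached along $P_i$. Each attachment glues two balls along a boundary disc, so $W$ is a simplicial ball. It is Mogami by Lemma 1.

Every vertex of $N_i$ lies in a triangle of $\partial N_i$ outside $P_i$, and so lies on $\partial W$. The other vertices of $z*D$ also remain on the boundary.

Now let $S$ be a sphere containing $W$, and consider the cycle $L=e_1\cup e_2\cup e_3$. It meets the ball $N_i$ exactly in $e_i$. Replacing each $e_i$ by an arc in $P_i$ gives a simple closed curve in the disc $D$, which is unknotted. So $L$ is the connected sum of the knots of the three edges $e_i$.

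By Lemma 6, $\pi_1(S\setminus L)$ has rank at least 4. If $S$ were LC, Lemma 4 and (∗) would bound this rank by 3. So $S$ is not LC.

Finally, suppose that a ball $B\supseteq W$ is collapsible. With a new vertex $o$, form the sphere $S=B\cup(o*\partial B)$. Deleting a tetrahedron at $o$ leaves $B$ together with a cone over a disc. This collapses onto $B$, and hence to a point. By (F2), $S$ is LC, a contradiction. ∎

## 7. Proofs of Theorems C and D

**Proof of Theorem C.** The statement on nuclei is Proposition 3. LC implies Mogami by definition. The remaining inclusions, and the strictness of the first, are (F1). The other separations are given by the following balls, none of which has an interior vertex.

| ball | Mogami | collapsible | reference |
|---|---|---|---|
| $N$, which is not LC | yes | yes | Theorem A |
| $N'$ | no | yes | Proposition 9 |
| $W$ | yes | no | Proposition 10 |
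| $W$ glued to $N'$ along $134$ | no | no | Propositions 9 and 10 |

For the count, take any ball with $n$ tetrahedra and no interior vertices, and glue it to $N'$ along $134$. By Proposition 9, the result is counted by $\mu_{n+65}$. The original ball is recovered by choosing one of at most $2(n+65)$ interior triangles and one of its two sides. ∎

**Proof of Theorem D.** The sphere $W\cup(o*\partial W)$ is Mogami by Lemma 1 and is not LC by Proposition 10. Proposition 7 gives a sphere that is not Mogami. ∎
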